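\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\PB{\partial B_1}
\def\K{\mathcal{K}}
\def\vem{\vspace{0.6em}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Concentration of cones: a short proof]{A short proof of the concentration of cones in the Alt-Phillips problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Savin and Yu proved that, as the exponent $\gamma\neq1$ tends to $1$, minimizing cones in the Alt-Phillips problem accumulate only at half-space solutions and at quadratic polynomials whose non-zero eigenvalues are equal.

We give a short proof of this theorem. Testing the equation against $x_1^2-|x|^2/d$, for a suitable choice of the $x_1$-axis, reduces it to the monotonicity of a function of one variable. The same argument covers $\gamma<1$ and $\gamma>1$.
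\end{abstract}
\maketitle

\section{Introduction}

The \textit{Alt-Phillips problem} \cite{P,AP} concerns non-negative minimizers of
\begin{equation}
\label{EqnAP}
\mathcal{E}_\gamma(u;\Omega):=\int_\Omega\frac{|\nabla u|^2}{2}+u^\gamma\chi_{\{u>0\}},\qquad \Omega\subset\R^d,\quad\gamma\in(0,2).
\end{equation}
A \textit{minimizing cone} is a global minimizer $u\not\equiv0$ that is homogeneous of degree $2/(2-\gamma)$. By the monotonicity formula of Weiss \cite{W}, every blow-up at a free boundary point is such a cone. For recent work on examples, rigidity and uniqueness of blow-ups, see \cite{SY2,Fe,CT,CKL}.

The exponent $\gamma=1$ gives the \textit{classical obstacle problem}, where all cones are known \cite{C,PSU}. After a rotation\footnote{We allow all orthogonal maps as rotations. This makes a difference only when $d=1$.}, a cone is either the \textit{half-space solution}
$$
P_0(x):=\frac12[(x_1)_+]^2,
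$$
or a \textit{parabola solution}
\begin{equation}
\label{EqnParabola}
p(x)=\frac12\sum_{j=1}^da_jx_j^2\quad\text{with }a_j\ge0\text{ and }\sum_{j=1}^da_j=1.
\end{equation}
The parabola solutions whose non-zero coefficients coincide are the rotations of
$$
P_k(x):=\frac1{2k}(x_1^2+\dots+x_k^2),\qquad k=1,\dots,d.
$$

Savin and Yu discovered that no other parabola solution is a limit of cones with $\gamma\ne1$. The purpose of this note is to give a short proof of their \textbf{main result}:

\begin{thm}[Savin-Yu \cite{SY1}]
\label{ThmMain}
For each $\eps>0$ there exists $\eta=\eta(\eps,d)>0$ with the following property. If $0<|\gamma-1|<\eta$, then every minimizing cone $u$ for \eqref{EqnAP} satisfies, after a rotation,
$$
\|u-P_k\|_{L^\infty(B_1)}<\eps\quad\text{for some }k\in\{0,1,\dots,d\}.
$$
\end{thm}

The proof in \cite{SY1} rests on the inequality
\begin{equation}
\label{EqnSY}
\int_{\PB}\frac{|\nabla p|^2}{p}\Big(p-\frac{|x|^2}{2d}\Big)\ge0
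\end{equation}
for parabola solutions, and on its equality case. These are obtained by induction on $d$, using a dimension reduction formula and a concavity property along segments of polynomials. To apply \eqref{EqnSY}, Savin and Yu control the contact set $\{u=0\}$ by two separate arguments: the convexity of global solutions when $\gamma>1$, and a measure estimate when $\gamma<1$.

\vem

We keep the framework of \cite{SY1}: pass to a $2$-homogeneous power of $u$, argue by compactness, and apply Green's identity with a harmonic quadratic polynomial. The change is in the polynomial. In place of $p-|x|^2/(2d)$ we take
\begin{equation}
\label{Eqnh}
h(x):=x_1^2-\frac{|x|^2}{d},
\end{equation}
with the coordinates labeled so that $a_1$ is the \textit{largest} coefficient of the limit $p$ if $\gamma<1$, and the \textit{smallest positive} one if $\gamma>1$. In both cases the contact set contributes a term with a favorable sign, which is simply dropped. Moreover, $|\nabla p|^2/p$ is monotone in $|x_1|$, so that instead of \eqref{EqnSY} we need only the following observation.

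\begin{lem}
\label{LemMonotone}
Let $d\ge2$, and let $G$ be a bounded, continuous, $0$-homogeneous function on $\{x_1\ne0\}$ that is even in $x_1$. Suppose that $G(\cdot,x')$ is strictly decreasing on $(0,\infty)$ for almost every $x'\in\R^{d-1}$.

Then
$$
\int_{\PB}Gh<0.
$$
\end{lem}

\begin{rem}
Besides linear elliptic estimates, we quote two classical facts, both also used in \cite{SY1}. They are the gradient bound for a minimizer (Theorem \ref{ThmAP}) and the list of cones for $\gamma=1$ (Theorem \ref{ThmObP}). The estimates that have to be uniform in $\gamma$ are proved below.
\end{rem}

The note is \textbf{organized as follows}. Section \ref{SectionPreliminaries} sets up the equation and the compactness. Lemma \ref{LemMonotone} is proved in Section \ref{SectionInequality}, and Theorem \ref{ThmMain} in Section \ref{SectionConcentration}.

\section{Preliminaries}
\label{SectionPreliminaries}

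\subsection{The Alt-Phillips functional}
Minimality enters only through the next statement.

\begin{thm}[See \cite{P,AP}]
\label{ThmAP}
Let $\gamma\in(0,2)$, and let $u\ge0$ minimize \eqref{EqnAP} in $B_2$.

Then $u\in C^1(B_2)$, and $u$ is a smooth solution of $\Delta u=\gamma u^{\gamma-1}$ in $\{u>0\}$. Moreover,
$$
|\nabla u|^2\le Cu^\gamma\quad\text{in }B_1
$$
for some finite $C$, which may depend on $u$ and $\gamma$.
\end{thm}

\subsection{The transformed solution}
For a function $w\ge0$, we write
$$
F_w:=\frac{|\nabla w|^2}{w}\ \text{ in }\{w>0\},\qquad F_w:=0\ \text{ in }\{w=0\}.
$$

\begin{defi}
For $\delta\in\R$, the class $\K(\delta)$ consists of the non-negative, $2$-homogeneous functions $w\in C^1(\R^d)$, $w\not\equiv0$, such that $F_w$ is bounded and $w$ is a smooth solution of
\begin{equation}
\label{EqnPositiveSet}
\Delta w=1+\delta F_w\quad\text{in }\{w>0\}.
\end{equation}
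\end{defi}

Given a minimizing cone $u$, we follow \cite{SY1} and set
\begin{equation}
\label{EqnTransform}
w:=\frac{u^{2-\gamma}}{\gamma(2-\gamma)},\qquad\delta:=\frac{1-\gamma}{2-\gamma}.
\end{equation}
Then $w\in\K(\delta)$. Indeed, in $\{u>0\}$ we have
$$
F_w=\frac{2-\gamma}{\gamma}\,\frac{|\nabla u|^2}{u^\gamma}\quad\text{and}\quad\Delta w=1+\frac{1-\gamma}{\gamma}\,\frac{|\nabla u|^2}{u^\gamma}.
$$
The $0$-homogeneous function $F_w$ is bounded by Theorem \ref{ThmAP}. Hence $\sqrt w$ is Lipschitz, and $w$ is $C^1$ with $\nabla w=0$ on $\{w=0\}$.

\begin{lem}
\label{LemEstimates}
Each $w\in\K(\delta)$ satisfies, in the sense of distributions,
\begin{equation}
\label{EqnGlobal}
\Delta w=\chi_{\{w>0\}}+\delta F_w\quad\text{in }\R^d.
\end{equation}
If $|\delta|$ is small depending only on $d$, then, for a dimensional constant $C_d$,
\begin{equation}
\label{EqnBounds}
F_w\le C_d\quad\text{and}\quad\frac1{4d}\le\max_{\PB}w\le C_d.
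\end{equation}
\end{lem}

\begin{proof}
Let $M:=\sup F_w<\infty$. For $\varphi\in C_c^\infty(\R^d)$ and $t>0$, test \eqref{EqnPositiveSet} with $\varphi\min\{(w/t-1)_+,1\}$. The term where the derivative falls on the cutoff is bounded by $2M\int_{\{t<w<2t\}}|\varphi|$. Letting $t\to0$ gives \eqref{EqnGlobal}.

In particular, $|\Delta w|\le L:=1+|\delta|M$. As in the obstacle problem \cite{C}, the Harnack inequality and the interior gradient estimate in $B_r(x)$ give
$$
|\nabla w(x)|\le C\big(w(x)/r+Lr\big)\quad\text{for all }r>0,
$$
with $C=C(d)$. Choosing $r^2=w(x)/L$ where $w(x)>0$, we get $M\le4C^2(1+|\delta|M)$. If $|\delta|\le1/(16C^2)$, it follows that $M\le8C^2$ and $|\delta|M\le1/2$.

Finally, let $m:=\max_{\PB}w>0$. The function $m|x|^2$ touches $w$ from above at a point of $\PB$. At this point, $4m=F_w\le M$ and $2dm\ge\Delta w\ge1/2$.
\end{proof}

\subsection{The obstacle problem}

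\begin{thm}[See \cite{C,PSU}]
\label{ThmObP}
Let $p\not\equiv0$ be a non-negative, $2$-homogeneous solution of $\Delta p=\chi_{\{p>0\}}$ in $\R^d$.

Then, after a rotation, either $p=P_0$ or $p$ is of the form \eqref{EqnParabola}.
\end{thm}

\begin{cor}
\label{CorCompactness}
If $w_n\in\K(\delta_n)$ and $\delta_n\to0$, then a subsequence converges in $C^1_{loc}(\R^d)$ to a function $p$ as in Theorem \ref{ThmObP}.
\end{cor}

\begin{proof}
By Lemma \ref{LemEstimates}, both $w_n$ and $\Delta w_n$ are locally bounded, uniformly in $n$. Thus a subsequence converges in $C^1_{loc}$ to some $p$. Passing to the limit in \eqref{EqnPositiveSet} and \eqref{EqnBounds} shows that $p\in\K(0)$, and \eqref{EqnGlobal} gives $\Delta p=\chi_{\{p>0\}}$.
\end{proof}

\section{An inequality along meridians}
\label{SectionInequality}

Lemma \ref{LemMonotone} is Chebyshev's inequality for oppositely ordered functions \cite{HLP}, applied on each meridian. Note that $\int_{\PB}h=0$ by symmetry.

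\begin{proof}[Proof of Lemma \ref{LemMonotone}]
Write $x\in\PB$ as $(\sin\theta,\omega\cos\theta)$, with $|\theta|<\pi/2$ and $\omega\in\mathbb{S}^{d-2}$. Then
$$
G(x)=G(\tan\theta,\omega)\quad\text{and}\quad h(x)=\sin^2\theta-\sin^2\theta_0,\quad\text{where }\theta_0:=\arcsin(1/\sqrt d).
$$
Since $h$ has mean zero and depends only on $\theta$, it is orthogonal to every bounded function of $\omega$. Therefore
$$
\int_{\PB}Gh=\int_{\PB}\big[G(\tan\theta,\omega)-G(\tan\theta_0,\omega)\big]\big[\sin^2\theta-\sin^2\theta_0\big].
$$
Almost everywhere, the two brackets are non-zero and have opposite signs.
\end{proof}

\section{Concentration around symmetric cones}
\label{SectionConcentration}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $u_n$ be minimizing cones with exponents $\gamma_n\ne1$, $\gamma_n\to1$. It is enough to show that a subsequence converges uniformly in $B_1$ to a rotation of some $P_k$.

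Define $w_n\in\K(\delta_n)$ by \eqref{EqnTransform}. Along a subsequence, the numbers $\delta_n\neq0$ have a fixed sign $\sigma\in\{1,-1\}$, and $w_n\to p$ as in Corollary \ref{CorCompactness}. Then also
$$
u_n=[\gamma_n(2-\gamma_n)w_n]^{1/(2-\gamma_n)}\to p\quad\text{uniformly in }B_1.
$$
If $p$ is a rotation of $P_0$, or if $d=1$, we are done. Otherwise, after a rotation, $p$ is of the form \eqref{EqnParabola}. Label the coordinates so that $a_1$ is the largest coefficient if $\sigma=1$, and the smallest positive coefficient if $\sigma=-1$. In either case,
\begin{equation}
\label{EqnChoice}
a_1>0,\quad\text{and}\quad b_j:=\sigma a_j(a_1-a_j)\ge0\ \text{ for all }j.
\end{equation}

\vem

\textit{Step 1: Testing against $h$.}

The polynomial $h$ in \eqref{Eqnh} is harmonic, and both $h$ and $w_n$ are $2$-homogeneous. Thus Green's identity gives
$$
\int_{B_1}h\,\Delta w_n=\int_{\PB}(h\,\partial_\nu w_n-w_n\,\partial_\nu h)=0.
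$$
By \eqref{EqnGlobal}, homogeneity and $\int_{\PB}h=0$, this reads
$$
\delta_n\int_{\PB}F_{w_n}h=\int_{\PB\cap\{w_n=0\}}h.
$$
On $\PB\cap\{h\ge0\}$ we have $p\ge a_1/(2d)$, so $w_n>0$ there for large $n$. Hence the right-hand side is non-positive, that is, $\sigma\int_{\PB}F_{w_n}h\le0$.

The functions $F_{w_n}$ are uniformly bounded by \eqref{EqnBounds}, and they converge to $F_p$ pointwise on $\{x_1\neq0\}$. By dominated convergence,
\begin{equation}
\label{EqnSign}
\sigma\int_{\PB}F_p\,h\le0.
\end{equation}

\vem

\textit{Step 2: Monotonicity in $|x_1|$.}

On $\{x_1\ne0\}$, consider the bounded $0$-homogeneous function
$$
G:=\sigma\Big(a_1-\frac12F_p\Big)=\frac{b_2x_2^2+\dots+b_dx_d^2}{a_1x_1^2+a_2x_2^2+\dots+a_dx_d^2}.
$$
By \eqref{EqnSign}, we have $\int_{\PB}Gh\ge0$.

The variable $x_1$ appears only in the denominator. If some $b_j$ were positive, then by \eqref{EqnChoice} the function $G$ would be strictly decreasing in $|x_1|$ whenever $x_j\ne0$, and Lemma \ref{LemMonotone} would give $\int_{\PB}Gh<0$.

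So all $b_j$ vanish, which means that each $a_j$ equals $0$ or $a_1$. As $\sum a_j=1$, the limit $p$ is a rotation of some $P_k$.
\end{proof}

\begin{rem}
The inequality \eqref{EqnSY} was not needed above, but it also has a short proof. Let $p$ be as in \eqref{EqnParabola}. The field $F_p\nabla p$ depends only on the variables $x_j$ with $a_j>0$. In these variables it is $1$-homogeneous and smooth away from the origin, hence Lipschitz. Integrating its divergence $F_p+\nabla F_p\cdot\nabla p$ over $B_1$ and using homogeneity, we find
$$
2d\int_{\PB}F_p\Big(p-\frac1{2d}\Big)=\int_{\PB}\nabla F_p\cdot\nabla p=\sum_{i<j}a_ia_j(a_i-a_j)^2\int_{\PB}\frac{x_i^2x_j^2}{p^2},
$$
where the sum runs over the pairs with $a_i,a_j>0$. The right-hand side is non-negative, and it vanishes exactly when the non-zero coefficients coincide.
\end{rem}

\end{document}
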